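\documentclass{article}
\usepackage[left=30truemm, right=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\title{A Short Proof of a Theorem on Partitioning a Graph\\ into 2-connected Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 2-proper partition of a graph divides its vertices into sets that induce 2-connected subgraphs.
Furuya, Kashima and Ota~\cite{FKO} defined two invariants $\sigma^*(G)$ and $\alpha^*(G)$,
and proved that a graph $G$ of order $n$ with $\sigma^*(G)\geq n$ has a 2-proper partition with at most $\alpha^*(G)$ parts,
unless it belongs to an explicit list.
We give a short, self-contained proof of this theorem, with the same list of exceptions.
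The main step is a version for covering a prescribed set of vertices,
which has no exceptions and follows by a direct induction.
\end{abstract}

\section{Introduction}

All graphs are finite and simple.
We write $|G|$ for the order of a graph $G$, $\delta(G)$ for its minimum degree,
and $d_G(v)$ and $N_G(v)$ for the degree and the neighborhood of a vertex $v$.
For $X\subseteq V(G)$, the set $N_G(X)$ consists of the vertices \emph{outside} $X$ that have a neighbor in $X$.
A \textit{block} is a maximal connected subgraph without a cut-vertex of its own,
so a block is 2-connected exactly when it has at least three vertices.
An \textit{end-block} of $G$ is a block containing at most one cut-vertex of $G$.
A graph with more than one block has at least two end-blocks.
Other terminology, and the basic facts on blocks, can be found in Diestel~\cite{Diestel}.

\subsection{Degree conditions for 2-proper partitions}

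A partition $\mathcal{P}$ of $V(G)$ is \textit{$k$-proper} if $G[P]$ is $k$-connected for all $P\in\mathcal{P}$.
Ferrara, Magnant and Wenger~\cite{Ferrara} showed that minimum degree $2k\sqrt{|G|}$ guarantees such a partition.
Borozan et al.~\cite{Borozan} improved the dependence on $k$, and for $k=2$ they obtained the following.

\begin{theorem}[\cite{Borozan}]\label{delta}
  Every graph $G$ of order $n$ with $\delta(G)\geq\sqrt{n}$ has a 2-proper partition with at most $(n-1)/\delta(G)$ parts.
\end{theorem}

Chen, Guo and Yang~\cite{Chen} then gave a version for degree sums of non-adjacent pairs.
Furuya, Kashima and Ota~\cite{FKO} derived both results from a single theorem on independent sets, which is our subject.

\subsection{Large and light independent sets}

The following definitions are from~\cite{FKO}.
For an independent set $I$ of $G$, put $w_G(I)=\sum_{v\in I}d_G(v)$ and $\delta_G(I)=\min_{v\in I}d_G(v)$,
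where a minimum over the empty set is $+\infty$.
We call $w_G(I)$ the \textit{weight} of $I$.
The set $I$ is \textit{large} if $|I|>\delta_G(I)$, and \textit{light} if $w_G(I)<|G|$.
Let $\sigma^*(G)$ be the minimum weight of a large independent set (possibly $+\infty$),
and let $\alpha^*(G)$ be the maximum size of a light independent set.

\begin{theorem}[\cite{FKO}]\label{main}
  A graph $G$ of order $n$ with $\sigma^*(G)\geq n$ has a 2-proper partition with at most $\alpha^*(G)$ parts,
  unless it is isomorphic to a member of $\{K_2,F_5\}\cup\mathcal{F}_{11}\cup\mathcal{F}_{12}\cup\mathcal{H}_n$.
\end{theorem}

We call the graphs in this list \textit{exceptional}.
They are given by edge lists in~\cite{FKO}, and can be described equivalently as follows.
\begin{itemize}
  \item $F_5$ consists of two triangles with exactly one common vertex.
  \item For $2\leq s\leq t$, take the disjoint union of a triangle $ac_1c_2$, a vertex $b$,
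  and cliques $S_1$ and $S_2$ of sizes $s-1$ and $t-1$.
  Joining both $a$ and $b$ to all of $S_1\cup S_2$ gives $H_{s,t}^-$, and adding the edge $ab$ as well gives $H_{s,t}$.
  The family $\mathcal{H}_n$ consists of these graphs with $s+t+2=n$.
  \item Take the disjoint union of $F_5$ and a graph $F\in\{F_5,H_{2,2},H_{2,2}^-\}$.
  Add a new vertex, and join it to all vertices of degree 2 and to an arbitrary set of the other vertices.
  The resulting graphs form $\mathcal{F}_{11}$ when $F=F_5$, and $\mathcal{F}_{12}$ when $F\in\{H_{2,2},H_{2,2}^-\}$.
\end{itemize}

\subsection{Main result}

We give a new proof of Theorem~\ref{main}.
Its hypothesis says that $\delta_G(I)\geq |I|$ for every light independent set $I$,
and we localize this condition to a set of vertices.

For a non-empty set $X\subseteq V(G)$, let $\mathcal{L}(G,X)$ be the family of light independent sets of $G$ contained in $X$,
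and let $\alpha^*(G,X)$ be the largest size of a member.
This family is closed under taking subsets and contains all singletons of $X$.
For an integer $r\geq 0$, call the pair $(G,X)$ \textit{$r$-admissible} if
\[
  |N_G(X)|\leq r \qquad\text{and}\qquad \delta_G(I)\geq |I|+r \quad\text{for all } I\in\mathcal{L}(G,X).
\]
Call it \textit{coverable} if $X$ is covered by at most $\alpha^*(G,X)$ vertex-disjoint 2-connected subgraphs of $G$.
These subgraphs may use vertices outside $X$.
Theorem~\ref{main} states that if $(G,V(G))$ is $0$-admissible, then it is coverable or $G$ is exceptional.
For positive $r$ the exceptions disappear.

\begin{theorem}\label{cover}
  For every integer $r\geq 1$, every $r$-admissible pair is coverable.
\end{theorem}

To see how this helps, let $B$ be an end-block with cut-vertex $u$.
If $B-u$ is 2-connected, we delete $B-u$ and drop $u$ from $X$, while keeping it in the graph.
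Any cover of what remains extends by one of $B$ and $B-u$.
This step raises $r$ by one, so Theorem~\ref{cover} finishes the argument.
If $B-u$ has a cut-vertex, then $B$ is big enough to be deleted entirely without changing $r$.
Thus an exception can arise only when every end-block is a triangle or leaves a smaller exception on deletion.

Several ingredients come from earlier work.
The deletion of a big block, and the count of neighbors that detects one, are due to Borozan et al.~\cite{Borozan}.
They were adapted to $\sigma^*$ and $\alpha^*$ in~\cite[Claim~3]{FKO}, and Lemma~\ref{reduce}(ii) below is a local form of that argument.
Both papers also use a block with or without its cut-vertex, within a recursion over the whole block tree.
Our treatment of triangles follows~\cite[Claim~2]{FKO},
and the idea of finding $\mathcal{F}_{11}\cup\mathcal{F}_{12}$ by deleting each of two end-blocks is from~\cite[Claim~4]{FKO}.
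Imposing a degree condition only on prescribed vertices is familiar from the study of cycles~\cite{BB,Shi},
and inequalities between $\delta_G(I)$ and $|I|$ were used for 2-factors by Kashima~\cite{Kashima}.

What is new is the induction on admissible pairs.
It removes the analysis of the inner blocks, the recursive construction of two partitions for each subtree,
and the separate count of the parts (Claims~5--9 of~\cite{FKO}), as well as the reduction to connected graphs.
We also replace the five subclaims of~\cite[Claim~4]{FKO} by a short count.

Section~\ref{proofs} proves Theorems~\ref{cover} and~\ref{main}, assuming only basic facts on blocks.
Section~\ref{sharp}, which the proofs do not use, shows that Theorem~\ref{cover} is sharp.

\section{Proofs of Theorems \ref{main} and \ref{cover}}\label{proofs}

\subsection{Two lemmas}

If two distinct non-adjacent vertices $x,y$ of a graph $H$ have at most $k$ common neighbors, then
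\begin{equation}\label{pair}
  d_H(x)+d_H(y)\leq |H|-2+k.
\end{equation}

We need an analogue of an end-block relative to $X$.
For $X,D\subseteq V(G)$, we use the notation
\[
  U=N_G(D),\qquad Y=X\cap D,\qquad X'=X\setminus(D\cup U).
\]
Call $D$ an \textit{$X$-end} of $G$, with block $B$, if $|U|\leq 1$, $Y\neq\emptyset$,
and $B$ is a block of $G$ such that $Y\cup U\subseteq V(B)\subseteq D\cup U$.

\begin{lemma}\label{end}
  For every non-empty $X\subseteq V(G)$, there is an $X$-end with $U=\emptyset$ or $X'\neq\emptyset$.
\end{lemma}

\begin{proof}
  Take a component $C$ of $G$ meeting $X$, and a minimal connected union $H$ of blocks of $C$ that contains $X\cap V(C)$.
  If $H$ is a single block, take $D=V(C)$.
  Otherwise, by minimality, every end-block of $H$ contains a vertex of $X$ that is not a cut-vertex of $H$.
  Let $B$ be an end-block of $H$, with cut-vertex $u$, and let $D$ be the vertex set of the component of $G-u$ containing $B-u$.
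  The blocks of $H$ are blocks of $G$, so $u$ separates $B-u$ from $H-V(B)$ in $G$.
  Hence $D$ is an $X$-end with block $B$, and any other end-block of $H$ contains a vertex of $X'$.
\end{proof}

\begin{lemma}\label{reduce}
  Let $(G,X)$ be $r$-admissible, where $r\geq 0$.
  Let $D$ be an $X$-end whose block $B$ is 2-connected, and suppose that $X'\neq\emptyset$.
  \begin{enumerate}
    \item[(i)] If $Y$ lies in a 2-connected subgraph $A$ of $G[D]$, put $G'=G-D$.
    Then $(G',X')$ is $(r+1)$-admissible.
    \item[(ii)] If $2d_G(y)\leq |D\cup U|$ for some $y\in Y$, put $G'=G-(D\cup U)$.
    Then $(G',X')$ is $r$-admissible.
  \end{enumerate}
  In each case, if $(G',X')$ is coverable, then so is $(G,X)$.
\end{lemma}

\begin{proof}
  In case (i), let $y$ be any vertex of $Y$.
  In both cases $y$ has no neighbor in $X'$, and we shall show that
  \begin{equation}\label{lift}
    I\cup\{y\}\in\mathcal{L}(G,X)\quad\text{for all } I\in\mathcal{L}(G',X').
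  \end{equation}
  This gives $\delta_G(I)\geq |I|+r+1$ for all such $I$.
  It also gives $\alpha^*(G,X)\geq\alpha^*(G',X')+1$, so we may add one subgraph to a cover of $X'$.

  (i) The vertices of $X'$ have the same degrees in $G'$ as in $G$, and $d_G(y)\leq |D|=|G|-|G'|$.
  This proves \eqref{lift}.
  Since $N_{G'}(X')\subseteq N_G(X)\cup U$, the pair $(G',X')$ is $(r+1)$-admissible.
  Given a cover of $X'$ in $G'$, add $A$ if the cover uses a vertex of $U$, and add $B$ otherwise.
  The resulting subgraphs are disjoint and cover $X$.

  (ii) Each vertex of $X'$ loses at most one neighbor in passing to $G'$.
  So if $I\in\mathcal{L}(G',X')$ and $|I|\leq d_G(y)$, then
  \[
    w_G(I\cup\{y\})\leq w_{G'}(I)+|I|+d_G(y)<|G'|+2d_G(y)\leq |G|,
  \]
  and the admissibility of $(G,X)$ yields $d_G(y)\geq |I|+1$.
  Thus no member of $\mathcal{L}(G',X')$ has size exactly $d_G(y)$.
  As the family is closed under taking subsets, none is bigger, and \eqref{lift} follows.
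  Now $\delta_{G'}(I)\geq\delta_G(I)-1\geq |I|+r$ for every member $I$, and $N_{G'}(X')\subseteq N_G(X)$,
  so $(G',X')$ is $r$-admissible.
  A cover of $X'$ in $G'$ extends to a cover of $X$ by adding $B$.
\end{proof}

\subsection{Proof of Theorem \ref{cover}}

We use induction on $|G|$, for all $r\geq 1$ at once.
Let $(G,X)$ be $r$-admissible, and take an $X$-end $D$, with block $B$, as in Lemma~\ref{end}.
For every $y\in Y$ the set $\{y\}$ is light.
If $U\neq\emptyset$, then there is a vertex $z\in X'$, and $\{y,z\}$ is also a light independent set, by \eqref{pair} with $k=1$.
Hence
\[
  r+1+|U|\leq d_G(y)\leq |(Y\setminus\{y\})\cup U\cup N_G(X)|\leq |Y|-1+|U|+r.
\]
So $|Y|\geq 2$.
If $|Y|=2$, then equality holds throughout:
the two vertices of $Y$ are adjacent to each other and to all of $N_G(X)$, which consists of $r\geq 1$ vertices outside $U$.
In that case $Y$ lies in a triangle of $G[D]$.
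Whatever the size of $Y$, it follows that a block of $G$ or of $G[D]$ containing $Y$ is 2-connected.
In particular $B$ is 2-connected.
If $X'=\emptyset$, then $B$ alone covers $X$, so assume that $X'\neq\emptyset$.

If $Y$ lies in a block of $G[D]$, we are done by Lemma~\ref{reduce}(i) and induction.
Otherwise, Lemma~\ref{end} gives a $Y$-end $D_1$ of $G[D]$, and $Y\not\subseteq D_1\cup N_{G[D]}(D_1)$.
Choose $x\in Y\cap D_1$ and $y\in Y\setminus(D_1\cup N_{G[D]}(D_1))$.
These vertices are non-adjacent, and have at most one common neighbor in $D$ and at most one in $U$.
Applying \eqref{pair} to $G[D\cup U]$ gives $d_G(x)+d_G(y)\leq |D\cup U|$.
So Lemma~\ref{reduce}(ii) applies to one of them, and we are again done by induction. \qed

\subsection{Proof of Theorem \ref{main}}

Let $G$ be a counterexample of least order $n$.
Then $(G,V(G))$ is $0$-admissible but not coverable, and every large independent set has weight at least $n$.
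An isolated vertex would be a large set of weight $0$.
As $G\not\simeq K_2$, a vertex of degree 1 would have a non-neighbor,
and the two would form a large set of weight at most $1+(n-2)$.
So $\delta(G)\geq 2$, and all end-blocks are 2-connected.
There are at least two of them, since $G$ itself is not 2-connected.

\begin{claim}\label{triangle}
  No end-block of $G$ is a triangle.
\end{claim}

\begin{proof}
  Suppose that $ac_1c_2$ is a triangle with $d_G(c_1)=d_G(c_2)=2$, and put $F=G-\{a,c_1,c_2\}$.
  If $|F|\leq 2$, then $\delta(G)\geq 2$ forces $G\simeq F_5$. So $|F|\geq 3$.
  Any vertex of $F$ forms with $c_1$ an independent set of weight at most $(n-3)+2$.
  Hence $\alpha^*(G)\geq 2$, and so $F$ is not 2-connected.
  We can therefore split $V(F)$ into a set $Z$ with $|Z|\leq 1$ and non-empty sets $S_1,S_2$ with no edge between them.
  For all $v_1\in S_1$ and $v_2\in S_2$, the set $\{c_1,v_1,v_2\}$ is large, and thus
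  \[
    n\leq 2+d_G(v_1)+d_G(v_2)\leq 2+(|S_1|+|Z|)+(|S_2|+|Z|)=n-1+|Z|.
  \]
  So $Z$ consists of one vertex $b$, and each $v_i\in S_i$ is adjacent to all other vertices of $S_i\cup\{a,b\}$.
  This means that $G\in\mathcal{H}_n$, a contradiction.
\end{proof}

Put $\mathcal{S}=\{F_5,H_{2,2},H_{2,2}^-\}\cup\mathcal{F}_{11}\cup\mathcal{F}_{12}$.
By construction, each graph in $\mathcal{S}$ is connected, has a cut-vertex, and has no block of order greater than 7.
Those of order 5 or 6 have two non-adjacent vertices of degree 2,
and those of order 11 or 12 have four pairwise non-adjacent vertices of degree 3.

\begin{claim}\label{small}
  Every end-block $B$ of $G$ contains non-adjacent vertices $x,y$, neither a cut-vertex of $G$, with $d_G(x)+d_G(y)\leq |B|$.
  Moreover, $G-V(B)\in\mathcal{S}$.
\end{claim}

\begin{proof}
  The vertices of $B$ that are not cut-vertices of $G$ form a $V(G)$-end $D$ with $D\cup U=V(B)$.
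  The graph $G[D]$ is connected, and $|D|\geq 3$ by Claim~\ref{triangle}.
  If $G[D]$ were 2-connected, then $(G,V(G))$ would be coverable by Lemma~\ref{reduce}(i) and Theorem~\ref{cover}.
  So some vertex separates two vertices $x,y$ in $G[D]$, and \eqref{pair} applied to $B$ gives $d_G(x)+d_G(y)\leq |B|$.

  By Lemma~\ref{reduce}(ii) and the minimality of $G$, the graph $F=G-V(B)$ is exceptional.
  It is not $K_2$, because it contains at least three vertices of another end-block.
  Suppose that $F$ is $H_{s,t}$ or $H_{s,t}^-$, and take $z\in S_1$.
  Each vertex of $F$ has at most one neighbor in $B$, so $d_G(c_1)\leq 3$ and $d_G(z)\leq s+1$.
  Hence $\{x,y,c_1,z\}$ is a large independent set, and
  \[
    |B|+s+t+2=n\leq |B|+3+(s+1).
  \]
  Thus $s=t=2$.
\end{proof}

Take two end-blocks $B_1,B_2$, with vertices $x_i,y_i\in V(B_i)$ as in Claim~\ref{small}.
Suppose that they are disjoint.
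Then $B_2$ is a block of $G-V(B_1)\in\mathcal{S}$, so $|B_2|\leq 7$ and $|B_1|+|B_2|<n$.
The first inequality shows that $x_2$ or $y_2$ has degree at most 3, so the independent set $\{x_1,y_1,x_2,y_2\}$ is large.
The second shows that it is light, a contradiction.

So $B_1$ and $B_2$ share a cut-vertex $u$, and $G_i=B_i-u$ is a component of $G-u$ for $i=1,2$.
There is no other component, since $G-V(B_1)$ is connected.
Hence $G_1,G_2\in\mathcal{S}$ by Claim~\ref{small}, and $n=|G_1|+|G_2|+1$.
Say $|G_1|\leq|G_2|$.
The vertices of degree 2 or 3 noted before Claim~\ref{small} gain at most the neighbor $u$ in $G$.
They supply the following large independent sets.
\[
  \begin{array}{c|c|c|c}
    \text{case} & \text{upper bounds on the degrees in } G & \text{weight} & n\\ \hline
    |G_1|\geq 11 & 4,4,4,4,4 & \leq 20 & \geq 23\\
    |G_1|\leq 6,\ |G_2|\geq 11 & 3,3,4,4 & \leq 14 & \geq 17\\
    |G_1|=|G_2|=6 & 3,3,3,3 & \leq 12 & 13
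  \end{array}
\]
Each row is a contradiction, so $G_1\simeq F_5$ and $G_2\in\{F_5,H_{2,2},H_{2,2}^-\}$.
Finally, if a vertex of degree 2 in $G_i$ were not adjacent to $u$,
then together with two non-adjacent vertices of degree 2 in $G_{3-i}$ it would form a large set of weight at most $2+3+3<n$.
Therefore $G\in\mathcal{F}_{11}\cup\mathcal{F}_{12}$, contrary to the choice of $G$. \qed

\section{Sharpness of Theorem \ref{cover}}\label{sharp}

Both bounds in Theorem~\ref{main} are shown to be sharp in~\cite[Section~3]{FKO}, and variants of those examples serve for Theorem~\ref{cover}.
Let $d,r\geq 1$, and let $G_0$ be the disjoint union of $d$ copies of $K_{d+r+1}$.
Then $(G_0,V(G_0))$ is $r$-admissible, $\alpha^*(G_0)=d$, and every cover needs $d$ subgraphs.
So the number of subgraphs cannot be lowered.

Next, form $G$ from $G_0$ by adding a vertex $u$ joined to one vertex of each clique, and then attaching $r$ leaves to $u$.
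Put $X=V(G_0)\cup\{u\}$.
Then $|N_G(X)|=r$, and every independent set $I\subseteq X$ satisfies $\delta_G(I)\geq d+r\geq |I|+r-1$.
However, $u$ lies on no cycle.
So $|I|+r$ cannot be replaced by $|I|+r-1$ in the definition of admissibility.

Lastly, the assumption $r\geq 1$ is needed, since $(F_5,V(F_5))$ is $0$-admissible and not coverable.

\end{document}
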